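\documentclass[a4paper,12pt,reqno,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\id}{\textrm{d}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\oeff}{\omega_{\rm eff}}

\begin{document}

\title{Frenetic bounds on the cost of precision with inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stationary entropy production rate of an underdamped diffusion is at least $j^2/[D(1+8\omega^2/\gamma^2)]$. Here $j$ and $D$ are the mean and the diffusivity of a current in position space, $\omega^2$ is the largest stiffness per unit mass and $\gamma$ is the smallest damping rate. The bound holds for all such currents when the force is locally conservative, and for winding currents under general forces. It is uniform in the temperature, the driving and the number of particles, and it becomes the thermodynamic uncertainty relation in the overdamped limit. The proof identifies a dynamical activity that limits the excess precision due to inertia and is itself limited by the dissipation. We also obtain finite-time and large deviation versions. A particle in a helical channel shows that the square of the quality factor $\omega/\gamma$ cannot be replaced by a smaller power.
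\end{abstract}
\maketitle

For jump processes and overdamped diffusions the stationary entropy production rate $\sigma^*$ is never smaller than $j^2/D$, where $j$ is the mean and $D$ the diffusivity of any current \cite{BS,GHPE}. In this paper we find what remains of that uncertainty relation when the particles have mass. The answer is
\begin{equation}\label{main}
\sigma^*\;\geq\;\frac{1}{1+8\,\omega^2/\gamma^2}\;\frac{j^2}{D}
\end{equation}
where $\omega$ is the highest mechanical frequency and $\gamma$ the lowest damping rate in the system.

Maes \cite{maes} bounded the entropy production by the dynamical activity, and included underdamped diffusions by subtracting the Hamiltonian flow. Those frenetic bounds concern the dissipative current in momentum space. Transport in position space belongs to the subtracted flow, and its precision can in fact violate $\sigma^*\geq j^2/D$ \cite{piet,CH}. Three kinds of replacement are known. The first adds to $\sigma^*$ an activity that survives in equilibrium, diverges in the overdamped limit and grows with the number of particles \cite{FPS,VH}. The second, by Dechant \cite{dech}, is the closest to ours. Its extra terms do vanish in equilibrium and in the overdamped limit, but they require the local velocity statistics and are not bounded there in terms of $\sigma^*$. The third replaces $j$ by a response coefficient \cite{LPP}, most recently by the response to a change in friction \cite{VVBS}. Separately, for weakly nonlinear oscillators at weak noise the cost of precision is known to decrease as the inverse square of the quality factor \cite{lee,izu,ham}. Inequality \eqref{main} turns that scaling into a general limit. To our knowledge it is the first bound $\sigma^*\geq c\,j^2/D$ for underdamped motion with a constant $c>0$ that is read off from the equations of motion.

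Heuristically, a current is precise when it is hard to make the same motion run a little faster. Without inertia one only needs to overcome more friction, and the price is set by the dissipation. With inertia one must also supply more acceleration wherever the flow bends or changes speed. That second price is frenetic, in the sense that it counts how much the flow changes and ignores the direction of the change. Since it is the force that bends the flow, the rate of change should be limited by the stiffness. The difficulty is that thermal motion bends too, even in equilibrium, and must be left out of the count.

Our starting point is the Kramers dynamics in mass-weighted coordinates, with $k_BT=1$,
\begin{equation}\label{kr}
\dot q=p,\qquad \dot p=f(q)-\Gamma p+\sqrt{2\Gamma}\,\xi_t
\end{equation}
The position $q$ lives on a product of $d$ lines and circles, $\xi_t$ is standard white noise, and the friction matrix $\Gamma$ is constant and symmetric with smallest eigenvalue $\gamma>0$. The stiffness matrix $K$ and the frequency $\omega$ are given by
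\[
K_{ik}(q)=-\frac{\partial f_i}{\partial q_k},\qquad \omega^2=\sup_q\|K(q)\|
\]
in operator norm. We call $f$ locally conservative when $K$ is symmetric. That covers potential interactions together with constant driving forces or torques of any strength. A current is specified by a vector field $w(q)$,
\begin{equation}\label{cur}
J_t=\int_0^t w(q_s)\cdot p_s\,\id s,\qquad j=\av{w\cdot p},\qquad D_t=\frac{\text{Var}\,J_t}{2t},\qquad D=\liminf_{t\uparrow\infty}D_t
\end{equation}
with all averages in the stationary process. It is a winding current when $w$ is curl-free, as for a displacement or a number of revolutions. We prove \eqref{main} whenever $f$ is locally conservative or $J_t$ is a winding current.

Throughout, $f$ is smooth with bounded derivatives and $w$ is smooth with polynomially bounded derivatives. We assume a smooth stationary density $\rho(q,p)>0$ which, together with its derivatives, decays faster than any power. By the standard estimates on hypoelliptic transition densities \cite{KS}, that decay holds once all stationary moments are finite, as on a torus and in the examples below.\\

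{\it The dissipative velocity and its activity}---
The generator of \eqref{kr} is $\cL=p\cdot\nabla_q+(f-\Gamma p)\cdot\nabla_p+\nabla_p\cdot\Gamma\nabla_p$. For vector fields on phase space we use the scalar products $(A,A')_\pm=\av{A\cdot\Gamma^{\pm1}A'}$ with norms $\|\cdot\|_\pm$. Put
\[
\zeta=\nabla_p\log\rho,\qquad \eta=\nabla_q\log\rho,\qquad u=p+\zeta
\]
These fields are in $L^2(\rho)$. Indeed, by Taylor's formula and $\rho\geq0$, the ratio $|\nabla\rho|^2/\rho$ at any point is at most a constant times the supremum of $\rho+|\nabla^2\rho|$ over the surrounding unit ball.

We call $u$ the dissipative velocity, because $-\rho\,\Gamma u$ is the current that remains after subtracting the Hamiltonian flow. It vanishes in equilibrium, and for a shifted Maxwellian it is the drift velocity. The energy balance gives $\av{f\cdot p}=\|p\|_+^2-\text{tr}\,\Gamma$, and stationarity of the Shannon entropy gives $\|\zeta\|_+^2=\text{tr}\,\Gamma$. Hence the entropy production rate has the familiar form
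\begin{equation}\label{sig}
\sigma^*=\av{f\cdot p}=\|u\|_+^2
\end{equation}

To see how $u$ changes along trajectories we use the adjoint of $\cL$ in $L^2(\rho)$,
\[
\cL^\dagger=-p\cdot\nabla_q-(f-\Gamma p-2\Gamma\zeta)\cdot\nabla_p+\nabla_p\cdot\Gamma\nabla_p
\]
It satisfies $\rho\,\cL^\dagger h=\cL_{\rm FP}(\rho h)$, where $\cL_{\rm FP}$ is the Fokker--Planck operator. Differentiating $\cL_{\rm FP}\rho=0$ with respect to $p$ and to $q$ therefore gives
\begin{equation}\label{com}
\cL^\dagger\zeta=\eta-\Gamma\zeta,\qquad \cL^\dagger\eta=-K^{T}\zeta
\end{equation}
We also have $\cL^\dagger p=-f+\Gamma p+2\Gamma\zeta$ and $\cL^\dagger f=Kp$. With $B=K-K^T$ the curl of the force, it follows that
\begin{equation}\label{jac}
b:=\cL^\dagger u=\eta-f+\Gamma u,\qquad \cL^\dagger b=\Gamma b-Ku+B\zeta
\end{equation}
For $B=0$ the pair $(u,b)$ thus obeys, on average and backward in time, the equation of a damped oscillator with stiffness $K$.

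We need two integrations by parts. First, for smooth $h$ with $h$ and $\cL^\dagger h$ in $L^2(\rho)$,
\begin{equation}\label{dir}
-\av{h\,\cL^\dagger h}=\|\nabla_ph\|_+^2
\end{equation}
To check it, take dilations $\chi_n\uparrow1$ of a smooth cutoff and use $\av{\chi_n\,\cL^\dagger h^2}=\av{h^2\,\cL\chi_n}$. The right-hand side tends to zero because the drift grows at most linearly, so that $\cL\chi_n$ is uniformly bounded and tends to zero pointwise. Second, for smooth $\varphi$ with polynomially bounded derivatives,
\begin{equation}\label{swap}
\av{u\cdot\nabla_q\varphi}=\av{b\cdot\nabla_p\varphi}
\end{equation}
That is the sum of $\av{p\cdot\nabla_q\varphi}=\av{(\Gamma u-f)\cdot\nabla_p\varphi}$, which is $\av{\cL\varphi}=0$, and of $\av{\zeta\cdot\nabla_q\varphi}=\av{\eta\cdot\nabla_p\varphi}$.

We now define the activity of the dissipative velocity as
\begin{equation}\label{act}
\cA=\sum_i\|\nabla_pu_i\|_+^2+\|b\|_-^2
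\end{equation}
The first term is half the rate of quadratic variation of $u$, and the second is its mean square backward drift. Both vanish in equilibrium and for driven free diffusion. By \eqref{dir} the first term equals $-\av{u\cdot b}$, so that
\begin{equation}\label{g}
\|g\|_-^2=\sigma^*+4\cA\qquad\text{for}\quad g:=\Gamma u-2b
\end{equation}

{\it Precision of currents}---
Let $\varphi_s(q,p)$ be the expectation of $J_s$ when starting from $(q,p)$. It has polynomially bounded derivatives and solves $\partial_s\varphi_s=\cL\varphi_s+w\cdot p$ with $\varphi_0=0$. Put $Z_s=\nabla_p\varphi_s$ and $Y_s=\nabla_q\varphi_s+w$. The It\^o isometry for the martingale $J_s+\varphi_{t-s}(q_s,p_s)$ gives, as in \cite{VVBS},
\begin{equation}\label{var}
\text{Var}\,J_t=\text{Var}\,\varphi_t+2\int_0^t\|Z_s\|_+^2\,\id s,\qquad\text{so that}\quad\int_0^t\|Z_s\|_+^2\,\id s\leq tD_t
\end{equation}
The mean current can be written in terms of the same $Z_s$. Since $w$ does not depend on $p$ we have $j=\av{u\cdot w}$, and by \eqref{swap},
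\begin{equation}\label{j1}
j=\av{u\cdot Y_s}-\av{b\cdot Z_s}
\end{equation}
Differentiating the equation for $\varphi_s$ with respect to $p$ gives $\partial_sZ_s=\cL Z_s+Y_s-\Gamma Z_s$, hence
\begin{equation}\label{j2}
\frac{\id}{\id s}\av{u\cdot Z_s}=\av{b\cdot Z_s}+\av{u\cdot(Y_s-\Gamma Z_s)}
\end{equation}
Eliminating $Y_s$ leaves the exact relation
\begin{equation}\label{key}
j=\av{g\cdot Z_s}+\frac{\id}{\id s}\av{u\cdot Z_s}
\end{equation}
We multiply it by $\theta(s)=1-e^{-\gamma(t-s)}$ and integrate over $[0,t]$. There are no boundary terms because $Z_0=0$ and $\theta(t)=0$. With $r(x)=1-(1-e^{-x})/x$ we find
\[
j\,t\,r(\gamma t)=\int_0^t\av{[\theta\,g+(1-\theta)\,\gamma u]\cdot Z_s}\,\id s
\]
Now $\|\gamma u\|_-^2\leq\sigma^*\leq\|g\|_-^2$, so the field in square brackets has norm at most $\|g\|_-$. The Cauchy--Schwarz inequality with \eqref{g} and \eqref{var} yields our first main result: for every force, every current \eqref{cur} and every $t>0$,
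\begin{equation}\label{main1}
\sigma^*+4\cA\;\geq\;r(\gamma t)^2\,\frac{j^2}{D_t},\qquad\text{and in particular}\quad\sigma^*+4\cA\geq\frac{j^2}{D}
\end{equation}
In words, any precision beyond the overdamped limit must be matched by activity of the dissipative velocity.\\

{\it Activity and stiffness}---
We next show that this activity requires dissipation. Let $\oeff$ be the smallest non-negative number with
\[
\av{|Ku|^2}\leq\oeff^4\,\av{|u|^2}
\]
Then $\oeff\leq\omega$, and $\oeff$ ignores stiff directions in which nothing flows. The idea is that $\cL^\dagger$ is dissipative by \eqref{dir}, so that the first derivative $b=\cL^\dagger u$ can be interpolated between $u$ and the second derivative in \eqref{jac}. The algebra below adapts Kato's proof of $\|Ah\|^2\leq2\|h\|\,\|A^2h\|$ for dissipative operators $A$ \cite{kato}. Combining gradients in $q$ and in $p$ is familiar from hypocoercivity \cite{vil}.

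Take $\lambda\geq0$, $z=b+\lambda u$ and $N=\Gamma^{-1}(\Gamma+\lambda)^{-1}$. By \eqref{jac},
\[
\cL^\dagger z=(\Gamma+\lambda)\,b-Ku+B\zeta
\]
We multiply by $Nz$ and average, in a basis where $\Gamma$ and $N$ are diagonal with entries $\gamma_i$ and $N_i$. Using \eqref{dir}, and integrating the term with $\zeta$ by parts in $p$,
\[
(z,b)_-=\big(z,(\Gamma+\lambda)^{-1}Ku\big)_-+\sum_{i,k}N_i\,\av{B_{ik}\,\partial_{p_k}z_i-\gamma_k(\partial_{p_k}z_i)^2}
\]
Completing squares bounds the last sum by $\av{|B|^2}/(4\gamma^3)$, where $|B|^2=\sum_{i,k}B_{ik}^2$. On the left we use $2(z,b)_-=\|z\|_-^2+\|b\|_-^2-\lambda^2\|u\|_-^2$, and on the right $2(z,A)_-\leq\|z\|_-^2+\|A\|_-^2$. The terms $\|z\|_-^2$ cancel and
\begin{equation}\label{kat}
\|b\|_-^2\leq\lambda^2\|u\|_-^2+\|(\Gamma+\lambda)^{-1}Ku\|_-^2+\frac{\av{|B|^2}}{2\gamma^3}
\end{equation}
As $\av{|u|^2}\leq\sigma^*/\gamma$, the first two terms add up to at most $[\lambda^2+\oeff^4/(\gamma+\lambda)^2]\,\sigma^*/\gamma^2$. We choose $\lambda(\lambda+\gamma)=\oeff^2$, which makes that $2\lambda^2\sigma^*/\gamma^2$. Finally, $\|g\|_-\leq\sqrt{\sigma^*}+2\|b\|_-$ and
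\begin{equation}\label{lam}
\big(1+2\sqrt2\,\lambda/\gamma\big)^2\leq1+8\lambda(\lambda+\gamma)/\gamma^2
\end{equation}
so that for every force,
\begin{equation}\label{gen}
\sqrt{\sigma^*+4\cA}\leq\sqrt{\big(1+8\oeff^2/\gamma^2\big)\,\sigma^*}+\sqrt{2\av{|B|^2}/\gamma^3}
\end{equation}
For locally conservative forces $B=0$, and with \eqref{main1} we arrive at our second main result,
\begin{equation}\label{main2}
\cA\leq\frac{2\,\oeff^2}{\gamma^2}\,\sigma^*,\qquad\qquad\sigma^*\geq\frac{r(\gamma t)^2}{1+8\,\oeff^2/\gamma^2}\;\frac{j^2}{D_t}
\end{equation}
for all currents and all $t>0$. The first inequality is a frenetic lower bound on the entropy production. The second contains \eqref{main}.

For winding currents the curl term in \eqref{gen} can be avoided, by applying the interpolation to the current in place of $u$. When $w$ is curl-free we have $\nabla_q(w\cdot p)=\cL w$, hence $\partial_sY=\cL Y-K^TZ$. In terms of $X=Y-\Gamma Z$ and $z=X-\lambda Z$,
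\[
\partial_sZ=\cL Z+X,\qquad\partial_sz=\cL z-(\Gamma+\lambda)X-K^TZ,\qquad z_0=w
\]
We have $\av{Nz\cdot\cL z}\leq0$. The steps that gave \eqref{kat}, now with $\lambda(\lambda+\gamma)=\omega^2$, lead to
\[
\frac{\id}{\id s}\av{z\cdot Nz}+\|X\|_-^2\leq\lambda^2\|Z\|_-^2+\|(\Gamma+\lambda)^{-1}K^TZ\|_-^2\leq\frac{2\lambda^2}{\gamma^2}\,\|Z\|_+^2
\]
By \eqref{var}, therefore, $\int_0^t\|X_s\|_-^2\,\id s\leq[2\lambda^2tD_t+\av{|w|^2}]/\gamma^2$. Eliminating $b$ from \eqref{j1}--\eqref{j2} gives $j=\av{u\cdot(\Gamma Z+2X)}-\frac{\id}{\id s}\av{u\cdot Z}$. We integrate against the same $\theta$, which satisfies $\theta+|\theta'|/\gamma=1$, and obtain
\begin{align*}
|j|\,r(\gamma t)&\leq\frac{\sqrt{\sigma^*}}{t}\int_0^t\big(\|Z_s\|_++2\|X_s\|_-\big)\,\id s\\
&\leq\sqrt{\sigma^*}\,\Big[\big(1+2\sqrt2\,\lambda/\gamma\big)\sqrt{D_t}+\frac{2}{\gamma}\sqrt{\av{|w|^2}/t}\,\Big]
\end{align*}
Letting $t\uparrow\infty$ and using \eqref{lam} proves \eqref{main} for winding currents, whatever the curl of the force.\\

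{\it Cost of slowing down}---
The same activity controls large fluctuations. In dynamical fluctuation theory, a stationary density maintained by an extra force $\tilde g(q,p)$ has as Lagrangian the average of $\tilde g\cdot\Gamma^{-1}\tilde g/4$ in that density. The rate function $I$ of $J_t/t$ is the infimum of that cost at given mean current \cite{BL,FPS}.

For $-1\leq a\leq1$ we take as trial density the law $\rho_a$ of
\[
(q,p_a)=\big(q,\;a\,p+\sqrt{1-a^2}\;p'\big)
\]
where $(q,p)$ has law $\rho$ and $p'$ is an independent Maxwellian momentum. This partial thermalization multiplies every current by $a$. Unlike the rescaling of momenta in \cite{FPS,VH}, it leaves equilibrium unchanged. When $\rho$ is locally a shifted Maxwellian it reduces to the deformation used in \cite{dech}.

Write $M\psi(q,p)$ for the average of $\psi(q,p_a)$ over $p'$, so that $\av{\psi}_a=\av{M\psi}$ and $\nabla_pM=aM\nabla_p$. Integration by parts in $p'$ and in $p$ gives $\av{(p-\nabla_p)\psi}_a=a\av{u\,M\psi}$. We apply that to
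\[
\cL\varphi=(p-\nabla_p)\cdot(\nabla_q\varphi-\Gamma\nabla_p\varphi)+(\nabla_q+f)\cdot\nabla_p\varphi
\]
and then use \eqref{swap} and \eqref{jac}:
\begin{align*}
\av{\cL\varphi}_a&=a\av{u\cdot\nabla_qM\varphi}+\av{(f-\eta-a\Gamma u)\cdot M\nabla_p\varphi}\\
&=(1-a)\,\av{[\Gamma u-(1+a)\,b]\cdot M\nabla_p\varphi}
\end{align*}
Thus $\rho_a$ is stationary when $\tilde g$ is the conditional expectation of $(a-1)[\Gamma u-(1+a)b]$ given $(q,p_a)$. By Jensen's inequality, and since $(1+a)^2\leq2(1+a)$,
\begin{equation}\label{ld}
I(aj)\leq\frac{(1-a)^2}{4}\,\|\Gamma u-(1+a)b\|_-^2\leq\frac{(1-a)^2}{4}\,\big[\sigma^*+2(1+a)\,\cA\big]
\end{equation}
This is an inertial version, on the interval between $-j$ and $j$, of the parabolic bound of \cite{GHPE,PBS}. At $a=-1$ and for $w=f$ it is the equality required by the fluctuation symmetry. At $a=0$ and for locally conservative forces, \eqref{main2} gives $\sigma^*\geq4I(0)/(1+4\oeff^2/\gamma^2)$. The rarity of seeing no current then suffices to bound the dissipation.\\

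{\it Examples}---
For driven free diffusion $\omega=0$, and \eqref{main} is an equality for the displacement along the force. Consider next a particle of mass $m$ and friction coefficient $\mu$, pulled by a force $F$ through a periodic potential $V$ with mean velocity $j$. In ordinary units \eqref{main} reads
\begin{equation}\label{wash}
D\geq\frac{k_BT\,j/F}{1+8\,m\max|V''|/\mu^2}
\end{equation}
The same inequality without the denominator is conjectured on numerical grounds \cite{FPS,FCS}. Bounds on the mean current alone, such as $\sigma^*\geq j^2/\|w\|_-^2$ from \eqref{sig} \cite{maes,DS}, are much weaker here. Near equilibrium they underestimate $\sigma^*$ by an Arrhenius factor, while \eqref{main} loses a factor that is only linear in the barrier height.

For a comparison with \cite{FPS,VH}, take $\Gamma=\gamma$. Using $\av{\cL(f\cdot p)}=0$, their long-time bound can be written as
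\[
\frac{j^2}{D}\leq\sigma^*+\frac4\gamma\,\av{p\cdot Kp}+4\gamma d
\]
The last two terms remain positive at zero driving, so this says nothing about $\sigma^*$ for weak currents, and they are extensive in $d$. In \eqref{main} they are replaced by $8\omega^2\sigma^*/\gamma^2$. For a driven chain of particles in the potential $V$, joined by springs of constant $k$, we have $m\omega^2\leq4k+\max|V''|$ for any length of the chain.

The last example shows that the gain in precision is real. A particle slides down a helical channel, with position $q=(x,\alpha)$, where $x\in\mathbb C\simeq\mathbb R^2$ and $\alpha$ is $2\pi$-periodic. A dot between complex numbers denotes the real scalar product. We take $\Gamma=\gamma$ and restore the temperature $T$; that is a rescaling of $(q,p)$ which changes neither $K$ nor $j^2/D$. Fix $\Omega,R>0$. The driving force along $\alpha$ is $F=\gamma\Omega(1+R^2)$ and the potential is $W(e^{-i\alpha}x)$, with
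\[
W(y)=\omega_0^2|y|^2+\chi(|y|)\;\big[(\Omega^2-i\gamma\Omega-2\omega_0^2)R\big]\cdot y
\]
The smooth cutoff $\chi$ has compact support, equals one on $[0,2R]$, and varies so slowly that $\omega_0^2\leq\text{Hess}\,W\leq3\omega_0^2$. The force is locally conservative with bounded derivatives. We claim that for large enough $\omega_0$ there is a current \eqref{cur} with
\begin{equation}\label{sharp}
\lim_{T\downarrow0}\frac{j^2}{D\,\sigma^*}=\lim_{T\downarrow0}\frac{\sigma^*+4\cA}{\sigma^*}=1+\frac{4\Omega^2}{\gamma^2}\,\frac{R^2}{1+R^2}
\end{equation}

We first show that the motion concentrates on a single orbit. In the rotating variables $y=e^{-i\alpha}x$, $\pi=e^{-i\alpha}p_x$ and $v=p_\alpha$ the dynamics is autonomous,
\begin{equation}\label{rot}
\dot y=\pi-ivy,\qquad\dot\pi=-\nabla W-\gamma\pi-iv\pi,\qquad\dot v=F-\gamma v+\nabla W\cdot iy
\end{equation}
plus additive white noise of strength $\sqrt{2\gamma T}$ on $\pi$ and $v$. The drift vanishes at $(y^*,\pi^*,v^*)=(R,i\Omega R,\Omega)$. Let $\delta=(\delta y,\delta\pi,\delta v)$ be the deviation from that point, let $\widetilde W=W(y)-W(y^*)-\nabla W(y^*)\cdot\delta y$, and put
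\[
G=\tfrac12|\delta\pi|^2+\tfrac12\delta v^2+\widetilde W-\Omega\,\delta\pi\cdot i\delta y+\epsilon\gamma\,\delta y\cdot\delta\pi,\qquad\epsilon=\frac1{2+2R}
\]
Differentiation along the noiseless flow \eqref{rot} gives exactly
\begin{align*}
-\dot G/\gamma={}&(1-\epsilon)|\delta\pi|^2+\delta v^2+\epsilon\,\delta v\,(iR)\cdot\delta\pi+\epsilon\,\delta y\cdot\nabla\widetilde W\\
&-\Omega\,\delta\pi\cdot i\delta y+\epsilon\gamma\,\delta y\cdot\delta\pi+(1-\epsilon)\,\Omega\,\delta v\,R\cdot\delta y
\end{align*}
The first line is at least $(|\delta\pi|^2+\delta v^2)/4+\epsilon\omega_0^2|\delta y|^2$. It dominates the second for large $\omega_0$, and one $\omega_0$ serves for all $\gamma$ in a bounded interval. Then $G$ is comparable to $|\delta|^2$, and $\dot G\leq-2c_0|\delta|^2$. Here and below the positive constants $c_0,c_1,\beta_0,C$ do not depend on $T$. Including the noise, and using $|\nabla G|\leq C|\delta|$,
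\begin{equation}\label{lya}
\cL e^{\beta G}\leq\beta\,\big(3\gamma T-c_0|\delta|^2\big)\,e^{\beta G}\qquad\text{for }0<\beta\leq\beta_0/T
\end{equation}
Taking $\beta=\beta_0/T$ shows that $\av{e^{\beta_0G/T}}\leq C$, so that $\av{|\delta|^n}=O(T^{n/2})$ for all $n$.

Next we construct the current. Let $c$ be the vector with constant components $c_x=(i\gamma\Omega-2\Omega^2)R$ and $c_\alpha=\gamma\Omega$ in the rotating frame. On the orbit, $c=\gamma p+2\dot p=2f-\gamma p$. From \eqref{rot},
\[
\cL(c\cdot p)=c\cdot f-\gamma\,c\cdot p+v\,ic_x\cdot\pi=h-\ell+\delta v\;ic_x\cdot\delta\pi
\]
where $h=c\cdot f-\Omega\,ic_x\cdot\pi^*$ is a Lipschitz function of $y$, and $\ell=\gamma\,c\cdot p-ic_x\cdot(\Omega\pi+v\pi^*)$ is linear in the momenta. At $\delta=0$ both equal $|c|^2=\gamma^2\Omega^2(1+R^2)+4\Omega^4R^2$. We define $w(q)$ by
\[
w\cdot p=\ell-(h-|c|^2)\,v/\Omega
\]
This current weights each step according to the transverse displacement in the channel, which reveals the speed through the centrifugal force. By construction,
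\begin{equation}\label{poi}
w\cdot p+\cL(c\cdot p)=|c|^2+\nu,\qquad\nu=\delta v\,\big[ic_x\cdot\delta\pi-(h-|c|^2)/\Omega\big]
\end{equation}
with $|\nabla\nu|\leq C|\delta|$. Up to a boundary term, $J_t$ is therefore the sum of $|c|^2t$, of $\int_0^t\nu\,\id s$, and of a Brownian motion with diffusivity $\gamma T|c|^2$.

The contribution of $\nu$ is negligible. The Jacobian matrix of the drift \eqref{rot} differs by at most $C|\delta|$ from its value at $\delta=0$, where it is strictly contracting in the norm defined by the Hessian of $G$. Along each noise realization, then,
\[
\|\partial\delta_t/\partial\delta_0\|\leq C\exp\Big[-c_1t+C\int_0^t|\delta_s|^2\,\id s\Big]
\]
By \eqref{lya}, $\exp[\beta G(\delta_t)+\beta c_0\int_0^t|\delta_s|^2\id s-3\beta\gamma Tt]$ is a supermartingale. With $\beta=4C/c_0$ and $T$ small, the stationary fourth moment of $\|\partial\delta_t/\partial\delta_0\|$ is thus $O(e^{-2c_1t})$. The Cauchy--Schwarz inequality gives $\av{|\nabla e^{t\cL}\nu|^2}=O(Te^{-c_1t})$, and hence
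\[
\text{Var}\,(e^{t\cL}\nu)=2\gamma T\int_t^\infty\av{|\nabla_pe^{s\cL}\nu|^2}\,\id s=O(T^2e^{-c_1t})
\]
The autocovariance of $\nu$ therefore has an integral of order $T^2$. We conclude that $j\to|c|^2$ and $D/T\to\gamma|c|^2$, while $T\sigma^*=F\av{v}\to\gamma\Omega^2(1+R^2)$. That gives the first limit in \eqref{sharp}.

For the second limit, note that now $u=p+T\zeta$, $g=2f-2T\eta-\gamma u$ and $\sigma^*+4\cA=\av{|g|^2}/(\gamma T)$, with $\av{|\zeta|^2}=3/T$. By \eqref{com}, $z=\eta+\gamma\zeta$ satisfies $\cL^\dagger z=\gamma z-(K+2\gamma^2)\zeta$. Then \eqref{dir} implies $\gamma^2\av{|z|^2}\leq\av{|(K+2\gamma^2)\zeta|^2}=O(1/T)$. So $T\zeta$ and $T\eta$ tend to zero in mean square and $\av{|g|^2}\to|c|^2$, which completes the proof of \eqref{sharp}.

There are three consequences. First, the long-time bound \eqref{main1} is attained in the limit, for every ratio $\cA/\sigma^*$, so its coefficient $4$ is optimal. Second, $\omega$ stays bounded as $\gamma\downarrow0$ at fixed $\Omega$ and $R$, so $\omega^2/\gamma^2$ in \eqref{main} cannot be replaced by any function of $\omega/\gamma$ that grows more slowly. Third, on the orbit $Kp=-\ddot p-\gamma\dot p$, which gives
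\[
\lim_{T\downarrow0}\oeff^2=\Omega\sqrt{\Omega^2+\gamma^2}\,\frac{R}{\sqrt{1+R^2}}
\]
Taking $R$ and $\Omega/\gamma$ large shows that the number $8$ in \eqref{main2} cannot be lowered below $4$.\\

{\it Conclusion}---
Inertia improves the precision obtained per unit of dissipation by at most a factor $1+8\omega^2/\gamma^2$, and that order in the quality factor is reached. The gain is limited by the activity of the dissipative velocity, which the stiffness ties to the entropy production. We have located the best constant in \eqref{main2} only between $4$ and $8$, and \eqref{wash} does not settle the one-dimensional conjecture of \cite{FPS,FCS}. When both $f$ and $w$ have a curl, our bound keeps the extra term in \eqref{gen}. Magnetic fields and position-dependent friction are not covered. The restriction to weights $w(q)$ is necessary, since velocity-dependent weights already give an unbounded gain at $\omega=0$ \cite{VVBS}.

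\begin{thebibliography}{99}
\bibitem{BS} A.~C.~Barato and U.~Seifert, Phys. Rev. Lett. {\bf 114}, 158101 (2015).
\bibitem{GHPE} T.~R.~Gingrich, J.~M.~Horowitz, N.~Perunov and J.~L.~England, Phys. Rev. Lett. {\bf 116}, 120601 (2016).
\bibitem{maes} C.~Maes, {\it Frenetic bounds on the entropy production}, Phys. Rev. Lett. {\bf 119}, 160601 (2017).
\bibitem{piet} P.~Pietzonka, Phys. Rev. Lett. {\bf 128}, 130606 (2022).
\bibitem{CH} E.~P.~Cital and V.~Holubec, {\it Strong violation of the thermodynamic uncertainty relation in a minimal autonomous heat engine}, arXiv:2603.20041.
\bibitem{FPS} L.~P.~Fischer, P.~Pietzonka and U.~Seifert, Phys. Rev. E {\bf 97}, 022143 (2018).
\bibitem{VH} T.~Van Vu and Y.~Hasegawa, Phys. Rev. E {\bf 100}, 032130 (2019).
\bibitem{dech} A.~Dechant, {\it Bounds on the precision of currents in underdamped Langevin dynamics}, arXiv:2202.10696.
\bibitem{LPP} J.~S.~Lee, J.-M.~Park and H.~Park, Phys. Rev. E {\bf 104}, L052102 (2021).
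\bibitem{VVBS} T.~Van Vu, V.~T.~Vo, R.~Bao and K.~Saito, {\it Exact fluctuation-response relations for underdamped Langevin dynamics}, arXiv:2608.20013; see also arXiv:2611.26267.
\bibitem{lee} D.~B.~Leeson, Proc. IEEE {\bf 54}, 329 (1966).
\bibitem{izu} Y.~Izumida, {\it Universal thermodynamic law governing stochastic pendulum clocks}, arXiv:2609.04957.
\bibitem{ham} D.~Ham, {\it Thermodynamic structure of electronic timekeeping}, arXiv:2611.39509.
\bibitem{KS} S.~Kusuoka and D.~Stroock, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 32}, 1 (1985).
\bibitem{kato} T.~Kato, {\it On an inequality of Hardy, Littlewood, and P\'olya}, Adv. Math. {\bf 7}, 217 (1971).
\bibitem{vil} C.~Villani, {\it Hypocoercivity}, Mem. Amer. Math. Soc. {\bf 202}, no.~950 (2009).
\bibitem{BL} T.~Bodineau and R.~Lefevere, J. Stat. Phys. {\bf 133}, 1 (2008).
\bibitem{PBS} P.~Pietzonka, A.~C.~Barato and U.~Seifert, Phys. Rev. E {\bf 93}, 052145 (2016).
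\bibitem{FCS} L.~P.~Fischer, H.-M.~Chun and U.~Seifert, Phys. Rev. E {\bf 102}, 012120 (2020).
\bibitem{DS} A.~Dechant and S.-i.~Sasa, Phys. Rev. E {\bf 97}, 062101 (2018).
\end{thebibliography}

\end{document}
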